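\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\pied}{\textsc{$\Pi$-Edge Deletion}}
\newcommand{\pie}{\textsc{$\Pi$-Editing}}
\newcommand{\pic}{\textsc{$\Pi$-Completion}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\del}{del}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\vc}{vc}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\col}{col}

\newcommand{\decprob}[3]{%
  \begin{quote}
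    #1
    \begin{compactdesc}
    \item[Input:] #2
    \item[Question:] #3
    \end{compactdesc}
  \end{quote}}

\begin{document}

\title{Tight Running Time Exponents for\\ Edge Deletion and Editing Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  For a graph class~$\Pi$, the problems \pied{} and \pie{} ask for the
  smallest number of edges that must be deleted, or deleted and added,
  to turn an $n$-vertex graph into a member of~$\Pi$. Exhaustive
  search takes $2^{O(n^2)}$ time, but some of these problems can be
  solved in $2^{O(n)}$ time. We show that the exponent two is
  necessary whenever~$\Pi$ has finitely many forbidden induced
  subgraphs and none of them is bipartite: under the Satisfiability
  Hypothesis, also known as Weak ETH, neither problem can be solved
  in $2^{O(n^{2-\eps})}$ time. This applies, for example, to finding a
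  largest triangle-free subgraph. The bound remains valid if an
  additive error of~$n^{2-\eps}$ is allowed, and for each of these
  problems it is equivalent to the hypothesis. Together with two
  algorithms, it yields two complete dichotomies. Deleting edges to
  destroy all subgraphs from a finite family admits an exponent below
  two if and only if the family has a bipartite member. Editing to a
  graph without an induced copy of~$H$ admits an exponent below two
  if and only if both~$H$ and its complement are bipartite. The main
  tool folds a bounded-degree instance of size~$s$ onto
  $s^{1/2+\eps}$ vertices without creating new obstructions.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A graph modification problem asks how far a given graph is from a
fixed graph property~$\Pi$, where distance is measured by a number of
elementary changes. We identify~$\Pi$ with the class of graphs that
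have the property. The properties of interest are usually
\emph{hereditary}, which means closed under taking induced
subgraphs. Such a property consists of the graphs that have no induced
subgraph in some set~$\F$; we call these graphs \emph{$\F$-free}.

When the changes are vertex deletions, the answer is the same for all
properties. Lewis and Yannakakis~\cite{LY80} proved NP-hardness for
every nontrivial hereditary~$\Pi$. Komusiewicz~\cite{Kom18}
strengthened this to a reduction that produces only a linear number of
vertices, and concluded that $2^{o(n)}$ time is impossible under the
Exponential Time Hypothesis (ETH). Refutations of the ETH have now
been announced~\cite{Ope26,Cla26,Gas26}. They save only a
polylogarithmic factor in the exponent, so the following older
hypothesis of Stearns and Hunt~\cite{SH90} remains
open. Like~\cite{MIT26}, we take it as the basis for lower bounds.
\begin{quote}
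  \textbf{Satisfiability Hypothesis (SH).} There is no~$\eps>0$ such
  that \textsc{3-SAT} on formulas with~$s$ clauses can be solved in
  $2^{O(s^{1-\eps})}$ time.
\end{quote}
Under SH, the reduction of~\cite{Kom18} still excludes
$2^{O(n^{1-\eps})}$ time. In this sense, trying all vertex subsets has
the right exponent for every vertex deletion problem.

This paper addresses the corresponding question for edges.
\decprob{\pie}{A graph~$G$ on~$n$ vertices and an integer~$k$.}{Can~$G$
  be turned into a member of~$\Pi$ by deleting and adding at most~$k$
  edges in total?}
In \pied{} only deletions are allowed, and in \pic{} only
additions. Here exhaustive search takes $2^{O(n^2)}$ time, and it is
not always close to optimal. Edge deletion to bipartite graphs takes
$2^{O(n)}$ time, because it suffices to guess the bipartition. Is there
a similar shortcut for triangle-free graphs? The known NP-hardness
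proofs do not decide this. To exclude it, one has to fit a formula with
almost~$n^2$ clauses into a graph with~$n$ vertices, and in a graph this
dense the edges of different gadgets tend to form unintended forbidden
subgraphs.

Our main result shows that there is no shortcut, neither for triangles
nor for any other finite set of non-bipartite graphs. Recall that a
graph is \emph{co-bipartite} if it can be partitioned into two cliques,
and \emph{split} if it can be partitioned into a clique and an
independent set.

\begin{theorem}\label{thm:main}
  Let~$\F$ be a finite nonempty set of graphs and let~$\Pi$ be the
  class of $\F$-free graphs.
  \begin{enumerate}
  \item If SH is true and~$\F$ contains no bipartite graph, then
    neither \pied{} nor \pie{} can be solved in $2^{O(n^{2-\eps})}$
    time, for any~$\eps>0$.
  \item If SH is true and~$\F$ contains no co-bipartite graph, then the
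    same holds for \pic{} and \pie{}.
  \item If~$\F$ contains a bipartite graph, a co-bipartite graph and a
    split graph, then all three problems can be solved in
    $2^{O(n^{2-\eps})}$ time for some~$\eps>0$.
  \item If $\F=\{C_4\}$ or $\F=\{2K_2\}$, then \pie{} can be solved in
    $2^{O(n^{5/3}\log n)}$ time.
  \end{enumerate}
\end{theorem}

This settles two standard families of problems completely.

\begin{corollary}\label{cor:dichotomy}
  Assume SH, and say that a problem has \emph{exponent two} if it
  cannot be solved in $2^{O(n^{2-\eps})}$ time for any~$\eps>0$.
  \begin{enumerate}
  \item Let~$\mathcal H$ be a finite nonempty set of graphs. Deleting a
    minimum number of edges so that no member of~$\mathcal H$ remains
    as a (not necessarily induced) subgraph has exponent two if and
    only if no member of~$\mathcal H$ is bipartite.
  \item Editing to a graph without an induced copy of a fixed graph~$H$
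    has exponent two if and only if~$H$ is not~$C_4$, not~$2K_2$, and
    not an induced subgraph of~$P_4$.
  \end{enumerate}
\end{corollary}

The lower bounds are proved in Section~\ref{sec:hardness}. We first
build an instance of bounded degree and then \emph{fold} it: we
identify vertices until roughly the square root of their number
remains, while all edges stay distinct. The identification routes the
instance through a Bene\v{s} network whose alphabet comes from a
Behrend set. This ensures that folding creates no new copies of a
certain cycle, which in turn ensures that it creates no new
obstructions that matter. The algorithms are given in
Section~\ref{sec:algorithms}.

Section~\ref{sec:consequences} contains further consequences. The lower
bounds hold even for approximation with additive error~$n^{2-\eps}$,
and they extend to some properties with infinitely many forbidden
subgraphs. Moreover, each lower bound in Theorem~\ref{thm:main} is
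equivalent to SH, so no weaker assumption can give it.

Some cases remain open. For editing, Theorem~\ref{thm:main} does not
classify all finite sets~$\F$ that contain a bipartite and a
co-bipartite graph but no split graph. For deletion, it leaves open
most single bipartite forbidden induced subgraphs, for example the
claw. We also do not determine the exact exponent when it is below two.

\subparagraph{Related Work.}
The NP-hardness of edge deletion problems has been studied since
Yannakakis~\cite{Yan81}. Aravind, Sandeep and Sivadasan~\cite{Ara17}
classified deletion, completion and editing for one forbidden induced
subgraph, with ETH-based bounds of the form~$2^{o(k)}$. Gishboliner and
Honest~\cite{GH26} recently completed the NP-hardness classification
for one forbidden subgraph. Alon, Shapira and Sudakov~\cite{ASS09}
showed that if a monotone property contains all bipartite graphs, then
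the deletion distance is NP-hard to approximate within~$n^{2-\eps}$.
Their theorem includes bipartiteness itself, so it cannot yield
a bound beyond~$2^{O(n)}$. For vertex deletion with finitely many
forbidden subgraphs, Kundu et al.~\cite{KPSXZ26} derive subexponential
algorithms from the new satisfiability algorithms. ETH-based bounds with
a superlinear exponent in the number of vertices were obtained for
subgraph isomorphism~\cite{Cyg17}, rainbow coloring~\cite{KLS18} and
list edge coloring of multigraphs~\cite{KS18}. We are not aware of an
earlier bound of this kind for any problem in Theorem~\ref{thm:main}.

Several ingredients of our reduction have a history. Ruzsa and
Szemer\'edi~\cite{RS78} used the sets of Behrend~\cite{Beh46} to pack
$n^{2-o(1)}$ edge-disjoint triangles without creating further ones.
Alon~\cite{Alo02} extended this to all non-bipartite graphs by means of
cores and odd cycles, and Dell and van Melkebeek~\cite{DM14} used such
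packings for kernelization lower bounds. These constructions pack
pieces that do not interact. We need to pack one connected instance with
arbitrary wiring, and for this we use the networks of
Bene\v{s}~\cite{Ben64}, which appear in running time lower bounds
in~\cite{CDNW25}. Our algorithm for~$C_4$ builds on structural
observations from~\cite{GHS02,GS19}.

\section{Preliminaries}
\label{sec:prelim}

All graphs are finite and simple. We write~$G[S]$ for the subgraph
induced by~$S$, $N(v)$ for the neighborhood of~$v$, and~$\vc(G)$ for
the size of a minimum vertex cover. The optimal values of \pied{} and
\pie{} are denoted by~$\del_\Pi(G)$ and~$\ed_\Pi(G)$, so
$\ed_\Pi(G)\le\del_\Pi(G)$. Algorithms are deterministic.

We write $G\to C$ if there is a homomorphism from~$G$ to~$C$. The
\emph{core} of a graph~$H$ is a smallest subgraph~$C$ of~$H$ with
$H\to C$. Every homomorphism from a core to itself is an
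automorphism. Given a map $t\colon V(G)\to V(C)$, we call~$t(v)$ the
\emph{type} of~$v$. If~$Z$ is a subgraph of~$C$, then a
\emph{transversal copy} of~$Z$ is a subgraph of~$G$ that~$t$ maps
isomorphically onto~$Z$.

We reduce from a gap version of \textsc{Vertex Cover}. The next theorem
is obtained by composing the quasilinear PCP theorem of
Dinur~\cite{Din07} with the linear-size L-reductions of Papadimitriou
and Yannakakis~\cite{PY91}. The bound $|V(Q)|\ge s$ can be ensured by
taking disjoint copies.

\begin{theorem}[\cite{Din07,PY91}]\label{thm:gapvc}
  There are constants~$\Delta$ and~$\rho>0$ and a polynomial-time
  algorithm that maps a 3-CNF formula with~$s\ge2$ clauses to an
  integer~$k_0$ and a graph~$Q$ of maximum degree at most~$\Delta$ with
  $s\le|V(Q)|= O(s(\log s)^{O(1)})$, such that $\vc(Q)\le k_0$ if the
  formula is satisfiable and $\vc(Q)\ge k_0+\rho|V(Q)|$ otherwise.
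\end{theorem}

We also need two classical facts. We include their short proofs, since
we use them in a specific form.

\begin{lemma}[\cite{Ben64}]\label{lem:benes}
  Let~$\Sigma$ be a finite set. Every permutation~$\pi$ of~$\Sigma^d$
  is a composition of $2d-1$ permutations, each of which changes at
  most one coordinate of every word. They can be computed in time
  polynomial in~$|\Sigma|^d$.
\end{lemma}
\begin{proof}
  We use induction on~$d$; the case~$d=1$ is trivial. Write words as
  $(x,y)\in\Sigma^{d-1}\times\Sigma$. Form a bipartite multigraph on two
  copies of~$\Sigma^{d-1}$ with one edge~$xx'$ for each
  equation $\pi(x,y)=(x',y')$. It is $|\Sigma|$-regular, so by
  K\H{o}nig's theorem it has a proper edge coloring with color
  set~$\Sigma$. If the edge of~$(x,y)$ has color~$z$, then move this
  word along $(x,y)\mapsto(x,z)\mapsto(x',z)\mapsto(x',y')$. The first
  and the last step are permutations that change one coordinate. For
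  each~$z$, the middle step is a permutation of~$\Sigma^{d-1}$, and we
  apply the induction hypothesis to all of these in parallel.
\end{proof}

\begin{lemma}[\cite{Beh46}]\label{lem:behrend}
  Let $m,b,d\ge2$ be integers and $M:=(mb)^d$. In time polynomial
  in~$M$, one can compute a set $A\subseteq\{0,\dots,M-1\}$ with
  $|A|\ge b^{d-2}/d$ and the following property. If $a_1,\dots,a_j$ are
  positive integers with sum~$a\le m$, and $y_1,\dots,y_j,y\in A$
  satisfy $\sum_i a_iy_i=ay$, then $y_1=\dots=y_j=y$.
\end{lemma}
\begin{proof}
  The vectors in $\{0,\dots,b-1\}^d$ have at most~$db^2$ different
  Euclidean norms. Take a largest set of vectors with equal norm and
  read them as numbers in base~$mb$. No carries occur on either side of
  the equation, so it also holds for the vectors. A convex combination
  of points on a sphere with positive coefficients lies on that sphere
  only if all the points coincide.
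\end{proof}

\section{Hardness for Graph Properties Containing all Bipartite Graphs}
\label{sec:hardness}

A graph with~$n^{2-\eps}$ edges contains any fixed bipartite graph many
times if~$\eps$ is small. We therefore cannot hope to control all small
subgraphs of the instance. Instead, we control the transversal copies of
a single cycle. The following definition says when this is enough.

\begin{definition}
  A \emph{cyclic obstruction} for a hereditary property~$\Pi$ consists
  of a graph~$C$, an induced cycle~$Z$ of~$C$, and a graph~$H\notin\Pi$
  with $H\to C$, such that the following holds: if a graph~$G$ has a
  homomorphism to~$C$ under which it has no transversal copy of~$Z$,
  then $G\in\Pi$.
\end{definition}

\begin{lemma}\label{lem:finite}
  If~$\F$ is finite, nonempty and contains no bipartite graph, then the
  class~$\Pi$ of $\F$-free graphs has a cyclic obstruction.
\end{lemma}
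\begin{proof}
  Since~$\F$ is finite, there is an $H\in\F$ such that every $F\in\F$
  with $F\to H$ satisfies $H\to F$. Let~$C$ be the core of~$H$. It is
  not bipartite, so it has a cycle; let~$Z$ be a shortest one, which is
  induced. Let $t\colon G\to C$ be a homomorphism and suppose that
  $G\notin\Pi$. Then~$G$ contains some $F\in\F$, and $F\to C\to H$. By
  the choice of~$H$ we have $C\to H\to F\to G$. Let $g\colon C\to G$ be
  a homomorphism. Then $\alpha:=t\circ g$ is an automorphism of~$C$, and
  $g\circ\alpha^{-1}$ maps~$Z$ to a transversal copy of~$Z$ in~$G$.
\end{proof}

Our goal is the following unconditional reduction.

\begin{theorem}\label{thm:reduction}
  Let~$\Pi$ be a hereditary property with a cyclic obstruction and
  let~$\eps>0$. There are a constant~$\gamma>0$ and a polynomial-time
  algorithm that maps a 3-CNF formula with~$s$ clauses to a graph~$G$
  with $O(s^{1/2+\eps})$ vertices and an integer~$k$ such that
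  \begin{itemize}
  \item if the formula is satisfiable, then $\del_\Pi(G)\le k$, and
  \item if the formula is unsatisfiable, then
    $\ed_\Pi(G)\ge k+\gamma s$.
  \end{itemize}
\end{theorem}

For the rest of the section, fix a cyclic obstruction $(C,Z,H)$ and
write $Z=c_0c_1\dots c_{\ell-1}$, where~$\ell\ge3$. Types are vertices
of~$C$. Fix also an integer~$d\ge2$ with
\begin{equation}\label{eq:d}
  \frac{d+2\ell}{2d-2}<\frac12+\eps .
\end{equation}
Hidden constants may depend on $C$, $H$, $d$, $\Delta$ and~$\rho$. The
reduction has three parts. Strips turn \textsc{Vertex Cover} into the
problem of hitting copies of~$C$ with edges. A template turns each copy
of~$C$ into many induced copies of~$H$. Folding then reduces the number
of vertices.

\subparagraph{Strips.}
We replace each edge of the \textsc{Vertex Cover} instance by a chain
of overlapping copies of~$Z$; see Figure~\ref{fig:strip}. Set
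\[
  T:=2d(\ell-1)-1,\qquad r:=2d\ell-2,\qquad
  L:=\ell T+1=(\ell-1)(r+1).
\]

\begin{figure}[t]
  \centering
  \begin{tikzpicture}[xscale=1.05,yscale=1.2]
    \foreach \i in {0,2,4,6,8,10}
      \node[circle,fill,inner sep=2pt,label=below:$w_{\i}$] (w\i) at (\i,0) {};
    \foreach \i in {1,3,5,7,9}
      \node[circle,fill,inner sep=2pt,label=above:$w_{\i}$] (w\i) at (\i,1) {};
    \draw (w0)--(w1)--(w2)--(w3)--(w4)--(w5)--(w6)--(w7)--(w8)--(w9)--(w10);
    \draw (w0)--(w2)--(w4)--(w6)--(w8)--(w10);
    \draw (w1)--(w3)--(w5)--(w7)--(w9);
    \draw[line width=2.2pt] (w0)--(w1);
    \draw[line width=2.2pt] (w9)--(w10);
  \end{tikzpicture}
  \caption{A shortened strip for~$\ell=3$, with $L=10$ and $r=4$. The
    terminal edges are bold. If a terminal edge is deleted, then four
    further deletions destroy all nine triangles; otherwise five are
    needed.}
  \label{fig:strip}
\end{figure}

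\begin{construction}\label{cons:strips}
  Given a graph~$Q$ of maximum degree at most~$\Delta$, build a
  graph~$B$ as follows. For each $u\in V(Q)$, create a \emph{terminal
    edge} $u^0u^1$ whose endpoints have types~$c_0$ and~$c_1$. Orient
  the edges of~$Q$ arbitrarily. For each arc~$(u,v)$, create a
  \emph{strip} $w_0,\dots,w_L$, where
  $(w_0,w_1,w_{L-1},w_L)=(u^0,u^1,v^0,v^1)$ and all other vertices are
  new. Vertex~$w_i$ has type~$c_{i\bmod\ell}$. The strip has the
  \emph{short} edges $w_iw_{i+1}$ and the \emph{long} edges
  $w_iw_{i+\ell-1}$. For $0\le i\le(\ell-1)r$, the cycle
  $w_iw_{i+1}\dots w_{i+\ell-1}$ is called \emph{window}~$i$ of the
  strip.

  Finally, extend each window to a transversal copy of~$C$ by adding
  one new vertex of each type in $V(C)\setminus V(Z)$, together with
  the required edges. Call these copies \emph{cells}, and let~$\K$ be
  the set of all cells.
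\end{construction}

Since~$Z$ is induced in~$C$, the last step adds no edge between two
strip vertices. The types define a homomorphism $B\to C$, so each cell
is an induced subgraph of~$B$. Moreover, $B$ has bounded degree,
$|\K|=O(|V(Q)|)$, and every vertex is in~$O(1)$ cells.

\begin{lemma}\label{lem:strips}
  Let $\tau:=\vc(Q)+r|E(Q)|$.
  \begin{enumerate}
  \item[(a)] The transversal copies of~$Z$ in~$B$ are exactly the
    windows.
  \item[(b)] Some set of~$\tau$ edges meets every window, and no set of
    fewer than~$\tau$ edges meets every cell.
  \item[(c)] Given a set~$\Sigma$ with $|\Sigma|^d\ge|V(Q)|$, one can
    compute a labeling $\lambda\colon V(B)\to\Sigma^d$ in time
    polynomial in~$|\Sigma|^d$ such that each label is used~$O(1)$
    times, and the labels of two vertices that are adjacent or lie in a
    common cell differ in at most one coordinate.
  \end{enumerate}
\end{lemma}
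\begin{proof}
  (a) In a transversal copy of~$Z$, the vertices of types
  $c_2,\dots,c_{\ell-1}$ form a nonempty path of non-terminal strip
  vertices. This path lies in one strip, and so do its two neighbors on
  the cycle. Hence the whole cycle lies in this strip. Traverse it in
  the order $c_0,c_1,\dots,c_{\ell-1},c_0$. Each step changes the index
  by~$+1$ or by~$-(\ell-1)$, and the~$\ell$ changes sum to zero. So
  exactly one step uses a long edge, and the cycle is a window.

  (b) A long edge lies in one window. The short edge $w_iw_{i+1}$ lies
  in those of the windows $i-\ell+2,\dots,i$ that exist. In particular,
  each of the two terminal edges of a strip lies only in its first or
  only in its last window. Take the terminal edges of a minimum vertex
  cover of~$Q$. In a strip whose first window is met, add the
  edges~$w_iw_{i+1}$ with $i=(\ell-1)j$ for $j=1,\dots,r$. In any other
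  strip the last window is met, and we add those with $i=(\ell-1)j-1$.
  These~$\tau$ edges meet all windows.

  Conversely, let~$S$ meet every cell. An edge outside the strips lies
  in at most one cell and can be exchanged for an edge of its window,
  so we may assume that~$S$ meets every window. A strip has
  $(\ell-1)r+1$ windows, and each edge lies in at most~$\ell-1$ of
  them. So~$S$ contains at least
  $\lceil((\ell-1)r-1)/(\ell-1)\rceil=r$ non-terminal edges of each
  strip, and at least~$r+1$ if it contains neither of its terminal
  edges. The vertices of~$Q$ whose terminal edges are in~$S$, together
  with one endpoint for each strip of the latter kind, form a vertex
  cover. Thus $|S|\ge\tau$.

  (c) Regard~$V(Q)$ as a subset of~$\Sigma^d$ and partition~$E(Q)$
  greedily into at most~$2\Delta$ matchings. For each matching, apply
  Lemma~\ref{lem:benes} to the permutation that swaps the endpoints of
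  its edges, and append identity permutations to get exactly
  $T\ge 2d-1$ steps. For each arc~$(u,v)$ this gives a sequence of words
  $u=\sigma_0,\sigma_1,\dots,\sigma_T=v$ in which consecutive words
  differ in at most one coordinate. Label~$w_i$ with
  $\sigma_{\lfloor i/\ell\rfloor}$. This is consistent, since~$u^0$
  and~$u^1$ receive the label~$u$ in all their strips; we use the same
  label if~$u$ is isolated. The remaining vertices of a cell receive
  the label of the first vertex of its window. A cell then uses at most
  two consecutive words. For a fixed matching and a fixed~$j$, distinct
  arcs have distinct words~$\sigma_j$. As each strip and its cells have
  $O(1)$ vertices, each label is used~$O(1)$ times.
\end{proof}

\subparagraph{The Template.}
The next lemma provides a constant-size graph that replaces each
cell. It has the property that the only economical way to destroy its
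induced copies of~$H$ is to destroy almost all its transversal copies
of~$C$. In particular, adding edges does not help.

\begin{lemma}\label{lem:template}
  For every~$\delta>0$, there are a graph~$\Gamma$ with a homomorphism
  to~$C$, an integer~$e\ge1$, and a random transversal copy~$\kappa$
  of~$C$ in~$\Gamma$ with the following properties.
  \begin{enumerate}
  \item[(a)] For each $cc'\in E(C)$, exactly~$e$ edges of~$\Gamma$ join
    the types~$c$ and~$c'$, and each of them lies in~$\kappa$ with
    probability~$1/e$.
  \item[(b)] Let~$\Gamma'$ be a graph on~$V(\Gamma)$ without an induced
    copy of~$H$, and let $a:=|E(\Gamma')\setminus E(\Gamma)|$. Then
    $\Pr[E(\kappa)\subseteq E(\Gamma')]\le\delta(1+a/e)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  \emph{Step 1: deletions only.} Let $p\equiv1\pmod 4$ be a large prime
  and let~$\chi$ be the quadratic character of~$\mathbb F_p$. The
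  matrix $(\chi(x-y))_{x,y}$ has operator norm~$\sqrt p$. Also,
  $\mathbf 1[\chi(x-y)=\pm1]=\frac12(1\pm\chi(x-y)-\mathbf 1[x=y])$.
  Hence, for uniform $x,y\in\mathbb F_p$ and all
  $f,g\colon\mathbb F_p\to[0,1]$,
  \[
    \Ex\bigl[f(x)g(y)\mathbf 1[\chi(x-y)=\pm1]\bigr]
    \ge\tfrac12\Ex[f(x)g(y)]-p^{-1/2}.
  \]
  Now consider independent uniform variables in~$\mathbb F_p$, and
  let~$W$ be a product of $[0,1]$-valued functions, each of one pair of
  variables. Let $I_1,\dots,I_j$ be indicators of the above form for~$j$
  distinct pairs that do not occur in~$W$. If we fix all variables
  except the pair~$x,y$ of~$I_j$, then $WI_1\cdots I_{j-1}$ has the form
  $f(x)g(y)$. By induction on~$j$,
  \begin{equation}\label{eq:paley}
    \Ex[WI_1\cdots I_j]\ge2^{-j}\Ex[W]-2p^{-1/2}.
  \end{equation}

  Let~$\Gamma_0$ be the graph on $V(C)\times\mathbb F_p$ in which
  $(c,x)$ and $(c',y)$ are adjacent if $cc'\in E(C)$ and
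  $\chi(x-y)=1$. The type of~$(c,x)$ is~$c$. By~\eqref{eq:paley}
  with~$W=1$, for large~$p$ a fraction of at least~$2^{-|E(C)|-1}$ of
  the tuples $(x_c)_{c\in V(C)}$ span a transversal copy of~$C$.
  Let~$\kappa_0$ be a uniformly random such copy. The maps
  $x\mapsto\alpha^2x+\alpha'$ with $\alpha\ne0$ act on~$\Gamma_0$, and
  they act transitively on the $e_0:=p(p-1)/2$ edges between any two
  adjacent types. So (a) holds for~$\Gamma_0$,~$e_0$ and~$\kappa_0$.

  We claim that, for large~$p$, every spanning subgraph~$\Gamma_0'$
  of~$\Gamma_0$ that contains~$\kappa_0$ with probability greater
  than~$\delta$ has an induced copy of~$H$. Let $h:=|V(H)|$ and fix a
  homomorphism $\varphi\colon H\to C$. A random tuple~$(x_c)$ spans a
  copy of~$C$ in~$\Gamma_0'$ with probability at least
  $\mu:=\delta2^{-|E(C)|-1}$. Choose instead~$h$ independent values for
  each type. Applying Jensen's inequality to one type after the other
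  shows that all $h^{|V(C)|}$ resulting tuples span copies with
  probability at least $\mu':=\mu^{h^{|V(C)|}}$. Now choose an
  independent value~$x_u$ for each $u\in V(H)$, and let~$W$ indicate
  that $u\mapsto(\varphi(u),x_u)$ maps all edges of~$H$ to edges
  of~$\Gamma_0'$. Each type has at most~$h$ preimages under~$\varphi$,
  so $\Ex[W]\ge\mu'$. By~\eqref{eq:paley}, with probability at least
  $2^{-h^2}\mu'-2p^{-1/2}$ we have~$W=1$ and also $\chi(x_u-x_v)=-1$
  for all distinct nonadjacent $u,v\in V(H)$. For large~$p$ this is
  positive, and any such choice is an induced copy of~$H$.

  \emph{Step 2: additions.} Let $q:=|V(\Gamma_0)|$ and let
  $D\ge e_0/\delta$ be an integer. Assign to each $v\in V(\Gamma_0)$ a
  set~$J_v$ of exactly~$q$ elements, consisting of the edges incident
  with~$v$ and of elements private to~$v$. The vertices of~$\Gamma$ are
  the pairs~$(v,y)$ with $y\colon J_v\to\{1,\dots,D\}$, and~$(v,y)$ has
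  the type of~$v$. Two vertices $(u,y)$ and $(v,y')$ are adjacent if
  $uv\in E(\Gamma_0)$ and $y(uv)=y'(uv)$. Set $e:=e_0D^{2q-1}$; this is
  the number of edges between two adjacent types.

  Choose $z\colon\bigcup_vJ_v\to\{1,\dots,D\}$ uniformly at random. The
  set $S_z:=\{(v,z|_{J_v})\mid v\in V(\Gamma_0)\}$ induces a copy
  of~$\Gamma_0$. An edge of~$\Gamma$ lies in~$S_z$ with probability
  $D^{1-2q}$. A nonadjacent pair lies in~$S_z$ with probability~$0$
  or~$D^{-2q}$. Let~$\kappa$ be the image of an independent
  sample~$\kappa_0$ in this copy. Then (a) holds. For (b), the
  probability that~$S_z$ contains an edge of
  $E(\Gamma')\setminus E(\Gamma)$ is at most
  $aD^{-2q}=(e_0/D)(a/e)\le\delta a/e$. If it contains none, then
  $\Gamma'[S_z]$ is a spanning subgraph of~$\Gamma_0$ without an
  induced copy of~$H$. By Step~1, it contains~$\kappa_0$ with
  probability at most~$\delta$.
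\end{proof}

\subparagraph{Folding.}
We now come to the step that saves vertices. A coordinate of a label
describes an arithmetic progression, and a vertex is sent to one term of
each of its~$d$ progressions. A label thus consists of~$2d$ numbers
while a position consists of only~$d$, which accounts for the square
root.

\begin{lemma}\label{lem:folding}
  Let~$\Delta'$ and~$\Lambda$ be constants. Given~$N$, one can compute
  in time polynomial in~$N$ a set~$\Sigma$ with $|\Sigma|^d\ge N$ that
  has the following property. Let~$Y$ be a graph of maximum degree at
  most~$\Delta'$ with arbitrarily assigned types. Let
  $\lambda\colon V(Y)\to\Sigma^d$ use each label at most~$\Lambda$
  times, and assume that the labels of adjacent vertices differ in at
  most one coordinate. Then one can compute in time polynomial in~$N$ a
  map~$f$ on~$V(Y)$ with $O(N^{(d+2\ell)/(2d-2)})$ different values such
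  that vertices with the same image have the same type and
  \begin{enumerate}
  \item[(a)] the endpoints of every edge have distinct images, and
    distinct edges are mapped to distinct pairs;
  \item[(b)] if~$f$ maps~$\ell$ edges of~$Y$ to a transversal copy
    of~$Z$, then these edges form a transversal copy of~$Z$ in~$Y$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $m:=(\Delta'+1)|V(C)|$ and $b:=1+\lceil N^{1/(d(2d-2))}\rceil$.
  Take~$M=(mb)^d$ and~$A$ from Lemma~\ref{lem:behrend}, and set
  $\Sigma:=\{0,\dots,M-1\}\times A$. Then $M=O(N^{1/(2d-2)})$. Since
  $m^d\ge d$, we have $|\Sigma|\ge b^{2d-2}$ and therefore
  $|\Sigma|^d\ge N$.

  The image of a vertex has three parts. First, divide $\{1,\dots,m\}$
  into intervals of length $\Delta'+1$, one for each type, so that the
  intervals of $c_0,\dots,c_{\ell-1}$ appear in increasing order.
  Greedily give each vertex~$v$ an \emph{index}~$\iota(v)$ from the
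  interval of its type such that adjacent vertices have different
  indices. Second, if $\lambda(v)=((x_1,y_1),\dots,(x_d,y_d))$, then let
  \[
    \pos(v):=\bigl(x_1+\iota(v)y_1,\;\dots,\;x_d+\iota(v)y_d\bigr).
  \]
  Third, greedily choose a color~$\col(v)$ such that any two distinct
  vertices whose labels differ in at most~$\ell$ coordinates have
  different colors. This needs
  $O(\Lambda|\Sigma|^\ell)=O(M^{2\ell})$ colors. Define
  $f(v):=(\iota(v),\pos(v),\col(v))$. The index determines the type,
  and~$f$ takes $O(M^{d+2\ell})$ values, as required.

  Both (a) and (b) follow from one claim. Let $2\le q\le\ell$, and let
  $u_1v_1,\dots,u_qv_q$ be edges of~$Y$ such that
  $\iota(u_1)<\dots<\iota(u_q)$ and $f(v_j)=f(u_{j+1})$ for all~$j$,
  where $u_{q+1}:=u_1$. We claim that $v_j=u_{j+1}$ for all~$j$.

  Write $\iota_j:=\iota(u_j)$, so that $\iota(v_j)=\iota_{j+1}$. Call a
  coordinate \emph{stable} if $\lambda(u_j)$ and~$\lambda(v_j)$ agree
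  in it for every~$j$. At most $q\le\ell$ coordinates are not stable.
  Fix a stable coordinate, and let $(x^j,y^j)$ be the common entry of
  $\lambda(u_j)$ and~$\lambda(v_j)$. In this coordinate,
  $\pos(u_{j+1})-\pos(u_j)=\pos(v_j)-\pos(u_j)$ equals
  $(\iota_{j+1}-\iota_j)y^j$. These~$q$ differences sum to zero, that
  is,
  \[
    \sum_{j=1}^{q-1}(\iota_{j+1}-\iota_j)\,y^j=(\iota_q-\iota_1)\,y^q .
  \]
  The coefficients on the left are positive and their sum is
  $\iota_q-\iota_1\le m$. By Lemma~\ref{lem:behrend}, all~$y^j$ are
  equal. Now $\pos(v_j)=\pos(u_{j+1})$ and
  $\iota(v_j)=\iota(u_{j+1})$ imply that all~$x^j$ are equal as well.
  Hence $\lambda(v_j)$ and~$\lambda(u_{j+1})$ agree in every stable
  coordinate. They thus differ in at most~$\ell$ coordinates, and since
  $\col(v_j)=\col(u_{j+1})$, we get $v_j=u_{j+1}$.

  For (a), adjacent vertices have different indices and hence different
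  images. Suppose that edges~$uv$ and~$u'v'$ satisfy $f(u)=f(u')$ and
  $f(v)=f(v')$, where $\iota(u)<\iota(v)$. The claim with~$q=2$, applied
  to~$uv$ and~$v'u'$, gives $v=v'$ and $u=u'$. For (b), apply the claim
  with~$q=\ell$. Its assumption holds because the indices increase along
  the types $c_0,\dots,c_{\ell-1}$.
\end{proof}

\subparagraph{The Reduction.}
We can now assemble the instance.

\begin{construction}\label{cons:main}
  Given a formula, compute $(Q,k_0)$ by Theorem~\ref{thm:gapvc} and
  compute~$B$ by Construction~\ref{cons:strips}. Let~$\beta$ be a
  constant such that each vertex of~$B$ is in at most~$\beta$ cells and
  $|\K|\le\beta|V(Q)|$. Take~$\Gamma$,~$e$ and~$\kappa$ from
  Lemma~\ref{lem:template} for $\delta:=\min\{1,\rho/2\}/\beta$.

  Let~$X$ be the graph whose vertices are the pairs~$(v,x)$ in which
  $v\in V(B)$ and $x\in V(\Gamma)$ have the same type; this is also the
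  type of the pair. Two vertices $(v,x)$ and $(v',x')$ are adjacent if
  $vv'\in E(B)$ and $xx'\in E(\Gamma)$. We say that such an edge lies
  \emph{above}~$vv'$. For each cell~$K$, the set
  $X_K:=\{(v,x)\in V(X)\mid v\in V(K)\}$ induces a copy of~$\Gamma$.
  Obtain~$Y$ from~$X$ by turning each set~$X_K$ into a clique.

  The graph~$Y$ has bounded degree. Take the set~$\Sigma$ of
  Lemma~\ref{lem:folding} for $N:=|V(Q)|$; its construction depends only
  on~$N$ and the degree bound. Label each vertex~$(v,x)$ with the
  label~$\lambda(v)$ from Lemma~\ref{lem:strips}(c), and let~$f$ be the
  resulting map of Lemma~\ref{lem:folding}. The output is the graph~$G$
  with vertex set~$f(V(X))$ whose edges are the images of the edges
  of~$X$, together with $k:=e\cdot(k_0+r|E(Q)|)$.
\end{construction}

We apply Lemma~\ref{lem:folding} to~$Y$ and not just to~$X$ in order to
protect the non-edges inside each copy of~$\Gamma$. By
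Lemma~\ref{lem:folding}(a), every pair of vertices of~$G$ is the image
of at most one edge of~$Y$. This has three consequences.
\begin{enumerate}
\item[(G1)] Each edge of~$G$ is the image of exactly one edge of~$X$. So
  it lies above a unique edge of~$B$, and exactly~$e$ edges of~$G$ lie
  above each edge of~$B$.
\item[(G2)] For each cell~$K$, the map~$f$ is an isomorphism from
  $X[X_K]\cong\Gamma$ to~$G[f(X_K)]$.
\item[(G3)] Each pair of vertices of~$G$ is contained in at most~$\beta$
  of the sets~$f(X_K)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
  Construction~\ref{cons:main} runs in polynomial time. By
  Lemma~\ref{lem:folding}, inequality~\eqref{eq:d} and the bound
  on~$|V(Q)|$, the graph~$G$ has $O(s^{1/2+\eps})$ vertices. With
  $\tau=\vc(Q)+r|E(Q)|$ as before, we show
  \begin{equation}\label{eq:bounds}
    \del_\Pi(G)\le e\tau\qquad\text{and}\qquad
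    \ed_\Pi(G)\ge e\tau-e\rho|V(Q)|/2 .
  \end{equation}
  The theorem then follows from Theorem~\ref{thm:gapvc} with
  $\gamma:=e\rho/2$.

  \emph{Upper bound.} Let~$S$ be a set of~$\tau$ edges of~$B$ that meets
  every window. Obtain~$G'$ from~$G$ by deleting the~$e\tau$ edges
  above~$S$. The types define a homomorphism $G'\to C$. Suppose
  that~$G'$ has a transversal copy of~$Z$. Its edges are images of edges
  of~$X$ that do not lie above~$S$. By Lemma~\ref{lem:folding}(b), these
  edges form a transversal copy of~$Z$ in~$X$. Its projection to~$B$ is
  a transversal copy of~$Z$ that avoids~$S$, which contradicts
  Lemma~\ref{lem:strips}(a). So there is no such copy, and $G'\in\Pi$ by
  the definition of a cyclic obstruction.

  \emph{Lower bound.} Let $G'\in\Pi$ arise from~$G$ by deleting~$k^-$
  edges and adding~$k^+$ edges. Since~$\Pi$ is hereditary and
  $H\notin\Pi$, the graph~$G'$ has no induced copy of~$H$.
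  Sample~$\kappa$ once. For $v\in V(B)$, let $\psi(v):=f(v,x)$,
  where~$x$ is the vertex of~$\kappa$ that has the type of~$v$. Define
  \[
    S_1:=\{vv'\in E(B)\mid\psi(v)\psi(v')\notin E(G')\}.
  \]
  By Lemma~\ref{lem:template}(a) and (G1), the pair $\psi(v)\psi(v')$ is
  uniformly distributed on the~$e$ edges above~$vv'$. Hence
  $\Ex|S_1|=k^-/e$.

  For a cell~$K$, let~$a_K$ be the number of added edges
  inside~$f(X_K)$. Under the isomorphism in (G2), the set~$S_1$
  misses~$K$ exactly when all edges of~$\kappa$ are present
  in~$G'[f(X_K)]$. By Lemma~\ref{lem:template}(b), this has probability
  at most $\delta(1+a_K/e)$. By (G3), we have $\sum_Ka_K\le\beta k^+$.
  Adding one edge from each missed cell to~$S_1$ gives a set that meets
  every cell, and by Lemma~\ref{lem:strips}(b) this set always has at
  least~$\tau$ edges. Taking expectations,
  \[
    \tau\le\frac{k^-}{e}+\delta|\K|+\frac{\delta\beta k^+}{e}
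    \le\frac{k^-+k^+}{e}+\frac{\rho|V(Q)|}{2}.
  \]
  This is the second inequality in~\eqref{eq:bounds}.
\end{proof}

\begin{corollary}\label{cor:hard}
  Let~$\Pi$ be a hereditary property with a cyclic obstruction and
  let~$0<\eta<1$. If SH is true, then no algorithm with running time
  $2^{O(n^{2-\eta})}$ computes $\del_\Pi(G)$ or $\ed_\Pi(G)$, even with
  an additive error of~$n^{2-\eta}$.
\end{corollary}
\begin{proof}
  Apply Theorem~\ref{thm:reduction} with $\eps=\eta/8$. Then
  $n^{2-\eta}=O(s^{1-\eta/4})$. Both distances are at most~$k$ for
  satisfiable formulas and at least $k+\gamma s$ for unsatisfiable ones.
  For large~$s$ the error is less than~$\gamma s/2$, so the algorithm
  would solve \textsc{3-SAT} in $2^{O(s^{1-\eta/4})}$ time.
\end{proof}

Lemma~\ref{lem:finite} and Corollary~\ref{cor:hard} prove the first
statement of Theorem~\ref{thm:main}. The second statement follows by
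complementing the input graph and all graphs in~$\F$, which exchanges
deletions with additions and bipartite with co-bipartite graphs.

\section{Faster Algorithms for Graph Properties Excluding Some
  Bipartite Graph}
\label{sec:algorithms}

The third statement of Theorem~\ref{thm:main} holds because there are
few possible solutions. Alon, Balogh, Bollob\'as and
Morris~\cite{ABBM11} proved the following. If a hereditary property
excludes some bipartite graph, some co-bipartite graph and some split
graph (that is, if its coloring number is at most one), then it has
$2^{O(n^{2-\eps})}$ members on the vertex set $\{1,\dots,n\}$, for some
$0<\eps<1$.

\begin{lemma}\label{lem:enum}
  If a hereditary property~$\Pi$ is recognizable in polynomial time and
  excludes some bipartite, some co-bipartite and some split graph, then
  \pied{}, \pic{} and \pie{} can be solved in $2^{O(n^{2-\eps})}$ time
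  for some~$\eps>0$.
\end{lemma}
\begin{proof}
  For $j=1,\dots,n$, list the members of~$\Pi$ on $\{1,\dots,j\}$ by
  testing the~$2^{j-1}$ extensions of each member on
  $\{1,\dots,j-1\}$. No member is missed, because~$\Pi$ is hereditary.
  Then compare the input with every graph in the last list.
\end{proof}

This argument does not apply to $C_4$-free graphs. They include all
split graphs, of which there are~$2^{\Omega(n^2)}$. We show instead that
an \emph{optimal} solution has a short description relative to the
input.

\begin{theorem}\label{thm:c4}
  For the class~$\Pi$ of $C_4$-free graphs, \pie{} and \pied{} can be
  solved in $2^{O(n^{5/3}\log n)}$ time.
\end{theorem}
\begin{proof}
  Let~$G$ be the input and let~$G'$ be an optimal solution.
  Neighborhoods and cliques refer to~$G'$ unless stated otherwise. Set
  $\sigma:=\lceil n^{1/3}\rceil$. Choose a maximal family of disjoint
  cliques $U_1,\dots,U_q$ of size~$\sigma$, let~$U$ be their union, and
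  let $R:=V(G)\setminus U$. Then $q\le n/\sigma$, and~$R$ contains no
  clique of size~$\sigma$.

  For~$i\ne j$, the neighborhoods in~$U_j$ of the vertices of~$U_i$ are
  nested, as two incomparable ones would give an induced~$C_4$. So the
  edges between~$U_i$ and~$U_j$ are determined by an ordering of~$U_j$
  and one number for each vertex of~$U_i$. Thus~$G'[U]$ can be described
  with $O(n\log n+q^2\sigma\log n)=O(n^{5/3}\log n)$ bits.

  For $v\in R$, choose a maximal family of disjoint nonadjacent pairs
  in~$N(v)$, and let~$\mu_v$ be its size. Since there is no
  induced~$C_4$, any two of these pairs are joined by at least one
  further nonadjacent pair. So~$N(v)$ contains at least~$\mu_v^2/2$
  nonadjacent pairs. On the other hand, the common neighbors of a
  nonadjacent pair form a clique, and hence fewer than~$\sigma$ of them
  are in~$R$. Therefore $\sum_{v\in R}\mu_v^2\le\sigma n^2$, and the
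  Cauchy--Schwarz inequality gives
  $\sum_{v\in R}\mu_v\le n^{3/2}\sigma^{1/2}=O(n^{5/3})$.

  The neighbors of~$v$ outside its~$\mu_v$ chosen pairs form a clique.
  Fewer than~$\sigma$ of them are in~$R$, and the others lie in some
  maximal clique~$W_v$ of~$G'[U]$ (which is empty if~$U$ is). Define
  \begin{itemize}
  \item $E_0$ as the set of edges~$vw$ of~$G'$ with $v\in R$ and
    $w\notin W_v$, and
  \item $E_1$ as the set of pairs~$vw$ with $v\in R$ and $w\in W_v$ on
    which~$G$ and~$G'$ differ.
  \end{itemize}
  We have $|E_0|\le\sum_{v\in R}(2\mu_v+\sigma)=O(n^{5/3})$.

  To bound~$|E_1|$, obtain~$G''$ from~$G'$ by deleting~$E_0$ and undoing
  the changes on~$E_1$. In~$G''$, the neighborhood of each $v\in R$ is a
  subset of the clique~$W_v$, so~$v$ lies on no induced~$C_4$. Since
  $G''[U]=G'[U]$, the graph~$G''$ is $C_4$-free. It is a subgraph of~$G$
  if~$G'$ is. Its distance from~$G$ exceeds that of~$G'$ by at most
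  $|E_0|-|E_1|$. By optimality, $|E_1|\le|E_0|$.

  Now~$G'$ is determined by~$G$, the graph~$G'[U]$, the cliques~$W_v$,
  and the sets~$E_0$ and~$E_1$. A $C_4$-free graph on at most~$n$
  vertices has~$O(n^2)$ maximal cliques~\cite{Far89}, so each~$W_v$ is
  specified by an index of $O(\log n)$ bits. The whole description has
  $O(n^{5/3}\log n)$ bits, and it can be decoded in $2^{O(n)}$ time by
  listing the maximal cliques of~$G'[U]$ exhaustively. The algorithm
  decodes all descriptions of this length and returns the best feasible
  solution among them.
\end{proof}

As~$2K_2$ is the complement of~$C_4$, this completes the proof of
Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
  For the first statement, let~$\F$ consist of all graphs that arise
  from a member of~$\mathcal H$ by adding zero or more edges.
  If~$\mathcal H$ has no bipartite member, then neither has~$\F$, and
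  Theorem~\ref{thm:main}(1) applies. Otherwise~$\F$ contains a bipartite
  graph and a complete graph. The latter is co-bipartite and split, so
  Theorem~\ref{thm:main}(3) applies.

  For the second statement, if~$H$ is not bipartite or not
  co-bipartite, then Theorem~\ref{thm:main}(1) or~(2) applies. A graph
  that is both has at most four vertices, and it is~$C_4$,~$2K_2$, or an
  induced subgraph of~$P_4$. The induced subgraphs of~$P_4$ are split
  and are covered by Theorem~\ref{thm:main}(3). The other two graphs
  are covered by Theorem~\ref{thm:main}(4).
\end{proof}

\section{Consequences for Some Related Settings}
\label{sec:consequences}

\subsection{Additive Approximation}

For every monotone property and every fixed~$\eps>0$, the deletion
distance can be approximated within~$\eps n^2$ in polynomial
time~\cite{ASS09}. Corollary~\ref{cor:hard} shows how abruptly the cost
rises when more precision is required. For a finite family of
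non-bipartite forbidden subgraphs, an error of~$n^{2-\eps}$ already
forces the exponent of exhaustive search, assuming SH: for any
$\eps,\eps'>0$, the error~$n^{2-\eps}$ cannot be achieved in
$2^{O(n^{2-\eps'})}$ time. To see this, apply the corollary with
$\eta\le\min\{\eps,\eps'\}$.

\subsection{Infinitely Many Forbidden Subgraphs}

Finiteness of~$\F$ was used only in Lemma~\ref{lem:finite}. It cannot
simply be dropped, as the class of bipartite graphs shows. Many
properties with infinitely many minimal forbidden subgraphs have a
cyclic obstruction nevertheless. For example, call a graph
\emph{locally bipartite} if every neighborhood induces a bipartite
graph.

\begin{proposition}
  If SH is true, then edge deletion and editing to locally bipartite
  graphs have exponent two.
\end{proposition}
\begin{proof}
  Let~$C=H$ be the wheel whose rim is a 5-cycle, and let~$Z$ be one of
  its triangles. The graph~$H$ is not locally bipartite. Suppose that
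  $G\to C$ and that~$G$ has no transversal copy of~$Z$. If~$v$ has the
  type of a rim vertex, then $G[N(v)]$ maps to a path. If~$v$ has the
  type of the hub, then $G[N(v)]$ maps to the rim without the rim edge
  of~$Z$, which is again a path. So~$G$ is locally bipartite, and
  Corollary~\ref{cor:hard} applies.
\end{proof}

\subsection{Bounded Treewidth}

Every clique of a graph lies in one bag of each tree decomposition.
Dynamic programming over the sets of deleted edges within a bag
therefore finds a largest $K_j$-free subgraph in
$2^{O(w^2)}n^{O(1)}$ time on graphs of treewidth~$w$. Since~$w<n$,
Theorem~\ref{thm:main} shows that, for every fixed~$j\ge3$, the
exponent~$w^2$ cannot be replaced by~$w^{2-\eps}$ unless SH fails.

\section{Equivalence with the Satisfiability Hypothesis}

Finally, we show that the assumption in Theorem~\ref{thm:main} is also
necessary. We use the following fact from~\cite{MIT26}: if SH is false,
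then for every fixed clause width there is an~$\eps>0$ such that
satisfiability of formulas with~$N$ variables can be decided in
$2^{O(N^{1-\eps})}$ time.

\begin{theorem}\label{thm:equiv}
  Let~$\F$ be a finite nonempty set of non-bipartite graphs and
  let~$\Pi$ be the class of $\F$-free graphs. Then the following are
  equivalent.
  \begin{enumerate}
  \item SH is true.
  \item \pied{} has exponent two.
  \item \pie{} has exponent two.
  \end{enumerate}
\end{theorem}
\begin{proof}
  By Theorem~\ref{thm:main}, the first statement implies the other two.
  For the converse, let~$h$ be the largest number of vertices of a graph
  in~$\F$. Given~$(G,k)$, introduce one variable for each pair of
  vertices, which says whether the pair is an edge of the solution. Each
  possible induced copy of a member of~$\F$ is excluded by one clause of
  width at most~$\binom h2$. For \pied{}, unit clauses exclude the
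  non-edges of~$G$. A Boolean circuit of size~$O(n^2)$ checks that at
  most~$k$ pairs are changed, and it can be encoded in 3-CNF
  with~$O(n^2)$ further variables. The resulting formula has bounded
  width and $N=O(n^2)$ variables. If SH is false, then both problems can
  thus be solved in $2^{O(n^{2-2\eps})}$ time for some~$\eps>0$.
\end{proof}

The same encoding, combined with the announced
$2^{O(N\log\log N/\sqrt{\log N})}$-time algorithms for bounded-width
satisfiability~\cite{Ope26,Cla26,Gas26}, solves these problems in
$2^{O(n^2\log\log n/\sqrt{\log n})}$ time. Granting those algorithms,
our lower bound of~$2^{n^{2-o(1)}}$ cannot be raised
to~$2^{\Omega(n^2)}$. None of the theorems above depends on them.

\end{document}
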